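\documentclass[11pt]{amsart}
\usepackage{amssymb,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newcommand{\RR}{\mathbb{R}}

\begin{document}

\title[Ordering free groups by cancellation]{A cancellation proof of \v{S}uni\'c's theorem on left orders on free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\v{S}uni\'c showed that a signed count of subwords of length 2 defines a left order on a free group that extends the lexicographic order on positive words. We give a short proof. We describe the nonnegative elements by a condition on arbitrary words, reduced or not, that survives both concatenation and the cancellation of a pair of letters. The proof needs no group action, no tree, and no estimate for the defect of a quasi-character.
\end{abstract}

\maketitle

A left order on a group $G$ is a linear order preserved by all left translations. Such an order is the same thing as a subset $Q$ that contains the identity $e$, is closed under products, and contains exactly one of $g$ and $g^{-1}$ for each $g\neq e$; one sets $f\leq g$ when $f^{-1}g\in Q$. Orders on free groups go back to the 1940s (see~\cite{neumann,vinogradov}), and the most familiar one is defined through power series (see~\cite{bergman}). In 2013 \v{S}uni\'c~\cite{sunic:lex} found a left order in which the sign of a reduced word is read off from its subwords of length 2 and its last letter. His result is Theorem~\ref{t:order} below.

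We know of three earlier proofs. The original one~\cite{sunic:lex} lifts a ping-pong action from the circle to the line and follows the orbit of a point. The second~\cite{sunic:oriented} shows that the count is a quasi-character of defect $1/2$. The third, by Dicks and \v{S}uni\'c~\cite{dicks-sunic}, is the simplest of the three and the closest to ours. It identifies the count with a ``rise index'' of geodesics in the Cayley tree, proves that this index adds up to $\pm1$ around every triangle with distinct vertices, treating tripods and segments separately, and deduces transitivity from that bound.

We borrow the order on the letters from~\cite{sunic:oriented} and the notion of a rise from~\cite{dicks-sunic}. The new step is to count on unreduced words as well, in such a way that a cancellation never lowers the count. A product can then be reduced one pair of letters at a time. There is no need to locate the place where the cancellation stops, or to match the contributions of the parts that cancel, and so the analysis of triangles disappears.

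\subsection*{The height of a word}

Let $F_k$ be the free group on $\Sigma_k=\{s_1,\dots,s_k\}$. Call the letters $s_i$ positive and the letters $S_i=s_i^{-1}$ negative, and order them by
\begin{equation}\label{e:letters}
 s_1\prec s_2\prec\dots\prec s_k\prec S_k\prec\dots\prec S_2\prec S_1.
\end{equation}
Let $u$ be a word in these letters, not necessarily reduced. A \emph{rise} in $u$ is an occurrence of two consecutive letters $xy$ with $x^{-1}\prec y$. The \emph{height} of $u$ is the integer
\[
 h(u)=\#(\text{rises in }u)-\#(\text{negative letters in }u).
\]
The height of an element of $F_k$ is the height of its reduced word.

For example, write~\eqref{e:letters} for $F_3$ as $a\prec b\prec c\prec C\prec B\prec A$. The words $cB$ and $bA$ have height $0$. So does their concatenation $cBbA$, with two rises and two negative letters, and so does its reduced form $cA$, with one of each.

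\subsection*{A left order defined by the height}

\begin{proposition}\label{p:height}
The set $Q=\{g\in F_k\mid h(g)\geq0\}$ is the set of nonnegative elements of a left order on $F_k$.
\end{proposition}

\begin{proof}
Clearly $e\in Q$. Concatenation destroys no rises and creates no negative letters, so the concatenation of two words of nonnegative height has nonnegative height. Hence $Q$ is closed under products, provided that deleting a subword $xx^{-1}$ never lowers the height. Such a deletion,
\[
 \cdots p\,x\,x^{-1}q\cdots\quad\longrightarrow\quad\cdots p\,q\cdots,
\]
in which the neighboring letters $p$ and $q$ may be absent, removes exactly one negative letter. It lowers the number of rises by at most one. Indeed, $xx^{-1}$ is not a rise, and if both $px$ and $x^{-1}q$ are rises, then $p^{-1}\prec x\prec q$, so that $pq$ is a new rise.

Now let $u$ be a reduced word of length $n\geq1$. Each pair $xy$ of consecutive letters in $u$ corresponds to a pair $y^{-1}x^{-1}$ in $u^{-1}$, and exactly one of the two is a rise, because $x^{-1}\neq y$. Thus $u$ and $u^{-1}$ together have $n-1$ rises and $n$ negative letters. The integers $h(u)$ and $h(u^{-1})$ therefore add up to $-1$, and exactly one of them is nonnegative.
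\end{proof}

\subsection*{\v{S}uni\'c's order on $F_k$}

It remains to write out the height for the order~\eqref{e:letters}. Let $\#_{xy}(u)$ be the number of occurrences of the subword $xy$ in $u$.

\begin{theorem}[\v{S}uni\'c~\cite{sunic:lex}]\label{t:order}
Let $k\geq2$. Put $w(e)=0$ and, for a nontrivial reduced word $u$,
\[
 w(u)=\sum_{j>i}\#_{s_jS_i}(u)-\sum_{j>i}\#_{S_js_i}(u)+
 \begin{cases}
  \phantom{-}1/2, &\textup{if the last letter of $u$ is positive},\\
  -1/2, &\textup{if the last letter of $u$ is negative}.
 \end{cases}
\]
Then $P_k=\{u\in F_k\mid w(u)>0\}$ is the positive cone of a left order on $F_k$, so that $v<u$ if and only if $w(v^{-1}u)>0$. The restriction of this order to the free monoid $\Sigma_k^*$ is the lexicographic order with $s_1<\dots<s_k$.
\end{theorem}

\begin{proof}
Let $u$ be a nontrivial reduced word. Compute $h(u)$ letter by letter, crediting each rise to its first letter. A positive letter $s_j$ contributes $1$ if it is followed by some $S_i$ with $i<j$, and $0$ otherwise. A negative letter $S_j$ contributes $-1$ if it is followed by some $s_i$ with $i<j$ or is the last letter; otherwise it begins a rise and contributes $0$. Hence $h(u)=w(u)-1/2$. Since $h(u)$ is an integer, $P_k=Q\setminus\{e\}$, and Proposition~\ref{p:height} gives the first claim.

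The second claim is checked as in~\cite{sunic:lex}. If $v$ comes before $u$ lexicographically in $\Sigma_k^*$, then $v^{-1}u$ reduces either to a nonempty word in $\Sigma_k^*$ or to a word $v_1^{-1}S_is_ju_1$ with $i<j$ and $u_1,v_1\in\Sigma_k^*$. In both cases the two sums vanish and the last letter is positive, so $w(v^{-1}u)=1/2$.
\end{proof}

The proof is now complete. We close with some remarks, none of which is used above.

The other properties of $P_k$ noted in~\cite{sunic:lex} come from the formula for $w$, as they do there. A single counter decides the sign of $w$ in one pass through a reduced word, so $P_k$ is context-free and membership takes linear time. Inverting a word changes the sign of $w$, because $h(u)+h(u^{-1})=-1$ for $u \neq e$. Exchanging each $s_i$ with $S_i$ also changes it. Word reversal is the composite of these two operations, so it preserves $P_k$.

The bound on which the proofs in~\cite{sunic:oriented,dicks-sunic} rest is a consequence of our argument. We showed that $h(fg)\geq h(f)+h(g)$ in $F_k$. If $f$, $g$ and $fg$ are nontrivial, this reads $w(fg)\geq w(f)+w(g)-1/2$, and the same inequality for $g^{-1}$ and $f^{-1}$ then gives $|w(fg)-w(f)-w(g)|\leq1/2$.

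One can also recover the description of the order by an action on the line, using a one-sided version of the orbit tracing in~\cite{sunic:lex}. Put $\delta=1/(2k+1)$. The action in question is $s_i(t)=s_0(t+(i-1)\delta)+i\delta$, where $s_0$ is an increasing homeomorphism of $\RR$ that commutes with integer translations, fixes $0$, and sends $1-\delta$ to $\delta$. Let $\ell(u)=m\delta$ if $u$ begins with the $m$th letter of~\eqref{e:letters}, and let $\ell(e)=0$. Substitution shows that each letter $x$ sends the point $t_x=\ell(x^{-1})+\delta-1\leq0$ to $h(x)+\ell(x)$. We claim that $u(0)\geq h(u)+\ell(u)$ for every word $u$, which is clear for the empty word. If $u=xv$, let $\rho=1$ if this $x$ begins a rise and $\rho=0$ otherwise. Then $\ell(v)\geq\rho+t_x$, so by induction
\[
 u(0)\geq x\bigl(h(v)+\rho+t_x\bigr)=h(v)+\rho+h(x)+\ell(x)=h(u)+\ell(u).
\]
Thus the elements of $P_k$ move $0$ to the right, and their inverses move it to the left. That is, $u(0)>0$ if and only if $w(u)>0$.

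Finally, the proof of Proposition~\ref{p:height} applies without change to any linear order on the letters, and to free groups of any rank. In rank $k$ it yields all $(2k)!$ orders of~\cite{sunic:oriented}, since the rise index that describes them in~\cite[Section~4.2]{dicks-sunic} equals $2h(u)+1$ on the geodesic from $e$ to $u\neq e$.

\end{document}
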